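\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Base Change via Tate Cohomology for Inner Forms of $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbf T}
\newcommand{\N}{\mathbf N}
\newcommand{\K}{\mathbf K}
\newcommand{\e}{\mathbf e}
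\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}

\begin{document}
\maketitle

\section{Introduction}
Let $D$ be a central division algebra over a $p$-adic field and let $l\neq p$ be a prime. We show that if $l$ does not divide the reduced degree of $D$, then Tate cohomology inverts cyclic base change of degree $l$ on every irreducible mod $l$ representation of $\GL_m(D)$. If $l$ divides the degree, we prove the same for supercuspidal representations and show that it fails in general. All representations are smooth.

\subsection{Motivation}
Treumann and Venkatesh \cite{TV} conjectured that Tate cohomology for an automorphism of order $l$ realizes a functorial transfer of mod $l$ representations. Ronchetti \cite{Ro} found a sharp form of this for base change on $\GL_n$: the Tate cohomology of the base change of $\pi$ is exactly the Frobenius twist of the reduction of $\pi$. He proved it for cuspidal representations of level zero with $n$ prime to $lp$, and conjectured it for all cuspidal representations with cuspidal base change.

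Dhar and Nadimpalli \cite{DN1,DN2,DN3} treated generic representations of $\GL_n$, and with them Ronchetti's conjecture, by means of Whittaker models. They also proved that Tate cohomology preserves finite length \cite{DN4}. For an arbitrary reductive group, Feng \cite{Fe} determined the Fargues--Scholze parameter of any constituent of Tate cohomology, and Cotner and Feng \cite{CF} exhibited constituents for tame cuspidal representations. Knowing the parameter neither shows that the cohomology is nonzero nor bounds its length. For $\GL_m(D)$ the parameter does not even determine a supercuspidal representation.

The closest earlier work is that of Dhar \cite{Dh}, who computed the Tate cohomology of lattices in level zero representations of $D^\times$, for $l$ prime to the degree of $D$. Our subject is a general inner form, where the Whittaker model is not available. We place no restriction on $m$, on the level, on $p$ or on the ramification, and we allow non-banal $l$, including $l=2$.

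\subsection{Statement of results}
Let $E$ be a finite extension of $\mathbb Q_p$, let $F/E$ be cyclic of prime degree $l\ne p$, and let $\sigma$ generate its Galois group. Let $D$ be a central division algebra over $E$ of reduced degree $d$, and put
\[ H_m=\GL_m(D),\qquad G_m=\GL_m(D\otimes_EF),\qquad k=\overline{\mathbb F}_l. \]
An irreducible $k$-representation $\Pi$ of $G_m$ is \emph{$\sigma$-stable} if $\Pi^\sigma\cong\Pi$. It then extends uniquely to $G_m\rtimes\langle\sigma\rangle$ \cite[Proposition 6.1]{TV}, and $H_m$ acts on
\[ T^0(\Pi)=\ker(1-\sigma)/\im(1+\sigma+\dots+\sigma^{l-1}). \]
We write $\pi^{(l)}=\pi\otimes_{k,\mathrm{Frob}}k$.

Through the Jacquet--Langlands correspondence, the supercuspidal $k$-representations of the groups $H_m$ are indexed by the irreducible $k$-representations $\varphi$ of the Weil group $W_E$; we denote them $\alpha(\varphi)$. Over $F$ we write $\rho(\psi)$. All irreducible representations are classified by multisegments of supercuspidal ones. For $l\nmid d$, the base change $\bc(\pi)$ is obtained by restricting each $\varphi$ in the multisegment of $\pi$ to $W_F$ (Definition \ref{defbc}).

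\begin{thm}\label{main}
Suppose $l\nmid d$. Then $\bc$ is a bijection from the irreducible $k$-representations of $H_m$ onto the $\sigma$-stable irreducible $k$-representations of $G_m$, and for every irreducible $\pi$
\[ T^0(\bc(\pi))\cong\pi^{(l)}. \]
Thus $\Pi\cong\bc(\pi)$ if and only if $T^0(\Pi)\cong\pi^{(l)}$. Moreover, the Jordan blocks of $\sigma$ on $\bc(\pi)$ of size less than $l$ all have the same size, which is $1$ or $l-1$.
\end{thm}

We deduce Ronchetti's conjecture for these groups. Here $l$-adic base change is transported from $\GL_{md}$ by Jacquet--Langlands, and the reductions $r_l$ may be reducible.

\begin{cor}\label{ladic}
Suppose $l\nmid d$. Let $\tilde\pi$ be an integral cuspidal $l$-adic representation of $H_m$ whose base change $\tilde\rho$ is cuspidal. For every $G_m\rtimes\langle\sigma\rangle$-stable lattice $\Lambda\subset\tilde\rho$, the semisimplification of $T^0(\Lambda\otimes k)$ is $r_l(\tilde\pi)^{(l)}$.
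\end{cor}

The main theorem of \cite{Ro}, in which Tate cohomology is identified with that of the reduction, is the case where $D=E$, the level is zero and $(m,lp)=1$.

When $l\mid d$, the algebra $D$ partly splits over $F$. Tate cohomology then realizes a combination of base change and the Jacquet--Langlands correspondence.

\begin{thm}\label{sc}
Let $d$ be arbitrary and let $\rho$ be a $\sigma$-stable supercuspidal $k$-representation of $G_m$. Then $\rho=\rho(\varphi|_{W_F})$ for a unique $\varphi$, and $T^0(\rho)\cong\alpha(\varphi)^{(l)}$.
\end{thm}

\begin{rem}
The hypothesis of Theorem \ref{main} cannot be dropped. Whenever $l\mid d$, some $\sigma$-stable irreducible representation has zero Tate cohomology, and the Tate cohomology of a base change can be reducible (Proposition \ref{counter}). For $l\mid d$ we do not compute $T^0(\Pi)$ for general non-supercuspidal $\Pi$.
\end{rem}

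\subsection{Overview of the paper}
Section 3 obtains a lower bound for Tate cohomology from a congruence of characters, and deduces how blocks correspond. The rest of the paper supplies upper bounds. For supercuspidal representations these come from the theory of nilpotent blocks (Section 4). For $l\nmid d$ we construct in Section 5 a Galois-invariant idempotent which replaces the Whittaker functional; it determines all cuspidal constituents of Tate cohomology. In Section 6 a count of Jacquet modules shows that no cancellation occurs inside induced representations, and a count of Hecke modules gives irreducibility. Section 7 contains the counterexamples.

\section{Notation}
Representations are over $k$ unless called $l$-adic, and cuspidal representations are irreducible by convention. We fix $\overline{\mathbb Q}_l\cong\mathbb C$, which fixes the square roots of the residue cardinalities $q_E,q_F$. We write $\times$ for normalized parabolic induction, $r_L$ for the normalized Jacquet functor to a standard Levi subgroup $L$, and $[V]$ for semisimplification. The absolute value of the reduced norm is $\nu$. The map $\chi\mapsto\chi\circ\mathrm{Norm}_{F/E}$ is a bijection on unramified $k$-characters, and we use it as an identification.

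\subsection{Representations of inner forms}
We recall the results we need. They hold for any central division algebra over a $p$-adic field; we state them for $D$.

\medskip\noindent\textbf{(R1)} \cite[\S\S2, 5, 7, 9]{MS1}. A cuspidal $\alpha$ has an associated integer $s(\alpha)$. Put $\nu_\alpha=\nu^{s(\alpha)}$. The \emph{line} of $\alpha$ is the finite set $\Z_\alpha=\{\alpha\nu_\alpha^i\}$, and $[\alpha;r]$ is the segment $(\alpha,\alpha\nu_\alpha,\dots,\alpha\nu_\alpha^{r-1})$. There is a bijection $\mm\mapsto Z(\mm)$ from multisegments of supercuspidal representations to irreducible representations. If $\mm,\mm'$ lie on disjoint lines, then $Z(\mm+\mm')=Z(\mm)\times Z(\mm')$.

The $Z([\alpha;r])$ with $\alpha$ supercuspidal are called \emph{super-Speh}. In the Grothendieck ring, any irreducible representation is a combination of products of super-Speh representations with the same supercuspidal support. An irreducible representation with cuspidal support $\gamma_1+\dots+\gamma_u$ is a subrepresentation of the product of the $\gamma_i$ in some order, and a quotient of the product in some order. All these products have the same composition factors.

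\medskip\noindent\textbf{(R2)} \cite[\S\S6, 8, 9]{MS1}. Each supercuspidal support $\fs$ carries exactly one residually nondegenerate irreducible representation $\St(\fs)$; we say \emph{nondegenerate} for short. A product of irreducible representations has exactly one nondegenerate composition factor if all the factors are nondegenerate, and none otherwise. The cuspidal representations are the $\St([\alpha;r])$ with $\alpha$ supercuspidal and $r=1$ or $r=e(\alpha)l^u$, $u\geq0$. Here $e(\alpha)=|\Z_\alpha|$ if this exceeds $1$, and $e(\alpha)=l$ otherwise.

Let $\gen(\pi)$ be the list of multiplicities of all $\St(\fs_1)\otimes\dots\otimes\St(\fs_t)$ in the Jacquet modules of $\pi$. By the construction of $Z(\mm)$, the list $\gen(Z(\mm))$ has a leading term for the dominance order. Its $\fs_i$ are the multisets of last terms, next to last terms, and so on, of the segments of $\mm$. So $\mm$ can be read off from $\gen(Z(\mm))$, and $\gen$ is injective on the Grothendieck group. By the geometric lemma, $\gen(\pi\times\pi')$ is given by a shuffle formula in $\gen(\pi)$ and $\gen(\pi')$.

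\medskip\noindent\textbf{(R3)} \cite{SS}. The category of representations is a product of indecomposable blocks, indexed by inertial classes of supercuspidal supports.

\medskip\noindent\textbf{(R4)} \cite[\S\S3, 4]{MS2}, \cite[\S6]{MS1}. Let $\cc$ be a multiset of cuspidal representations whose supercuspidal supports lie in one line $\Z_\alpha$. Let $\Irr(\cc)$ be the set of irreducible representations with cuspidal support $\cc$. Let $\mu_\cc(\pi)$ be the total multiplicity, in the Jacquet modules of $\pi$, of the tensor products of the members of $\cc$ in all orders.

Then $\Irr(\cc)$ is in bijection with the simple modules of a tensor product of affine Hecke algebras of type $A$ having the central character given by $\cc$. Under this bijection $\mu_\cc$ is the dimension times a multinomial coefficient depending on $\cc$. One factor belongs to $\Z_\alpha$. Its parameter is $q(\alpha)=q_E^{n(\alpha)s(\alpha)}\in k$, where $n(\alpha)$ is the number of unramified $\chi$ with $\alpha\chi\cong\alpha$, and $\alpha\nu_\alpha^i$ contributes the eigenvalue $q(\alpha)^i$. The other factors belong to the non-supercuspidal members of $\cc$, and have parameter $1$ and all eigenvalues $1$.

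\medskip\noindent\textbf{(R5)} \cite{Da}, \cite[\S1]{MS3}, \cite{V2}. Super-Speh representations lift to $l$-adic Speh representations. The Jacquet--Langlands correspondence, conjugated by the Zelevinsky involution, induces a bijection between the super-Speh representations of any two inner forms of $\GL_n$. The characters of corresponding lifts agree up to sign on regular elliptic elements.

In particular, let $\varphi$ be an irreducible representation of $W_E$ of dimension $a$, and put $s=d/(a,d)$. Lift $\varphi$ to $\tilde\varphi$. The discrete series representation $\St_s(\tilde\varphi)$ of $\GL_{as}(E)$ with parameter $\tilde\varphi\otimes\mathrm{Sp}_s$ transfers to a cuspidal representation of $H_{as/d}$. Its reduction $\alpha(\varphi)$ is supercuspidal, and $s(\alpha(\varphi))=s$. The map $\varphi\mapsto\alpha(\varphi)$ is a bijection onto all supercuspidal representations, compatible with twists and with automorphisms of the base field.

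\subsection{Base change}
Since $k$ has characteristic $l$, Clifford theory shows that every irreducible representation $\psi$ of $W_F$ lies under a unique irreducible $\varphi$. The restriction $\varphi|_{W_F}$ is the sum of the distinct conjugates of $\psi$.

If $\psi^\sigma\cong\psi\chi$ with $\chi$ unramified, then $\psi^\sigma\cong\psi$. Indeed $\chi^l$ lies in the group of unramified characters fixing $\psi$, which is finite of order prime to $l$, so $\chi$ lies in it too. Hence inertial classes of $\varphi$ correspond bijectively to $\sigma$-orbits of inertial classes of $\psi$.

Suppose $l\nmid d$, so that $D\otimes_EF$ is a division algebra. For $\rho=\rho(\psi)$ put $\rho^\flat=\alpha(\varphi)$. The map $\flat$ identifies the inertial classes of $\rho$ and $\rho^\flat$, compatibly with twists. Therefore
\begin{equation}\label{inv}
s(\rho)=s(\rho^\flat),\qquad n(\rho)=n(\rho^\flat),\qquad e(\rho)=e(\rho^\flat),\qquad q(\rho)=q(\rho^\flat),
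\end{equation}
the last because $q_F\equiv q_E\bmod l$. On the inertial class of $\rho$ we extend $\flat$ to multisegments, and we put $\St(\fs)^\flat=\St(\fs^\flat)$. For $X$ with supercuspidal support in this class, put
\[ \N X=X\ \text{ if }\rho^\sigma\cong\rho,\qquad \N X=X\times X^\sigma\times\dots\times X^{\sigma^{l-1}}\ \text{ otherwise}. \]

\begin{defn}\label{defbc}
For $l\nmid d$, put $\bc\,[\alpha;r]=\sum_{\rho^\flat=\alpha}[\rho;r]$, extend additively, and put $\bc(Z(\mm))=Z(\bc\,\mm)$.
\end{defn}

By (R2), $Z(\mm)^\sigma=Z(\mm^\sigma)$. So $\bc$ is a bijection onto the $\sigma$-stable irreducible representations. For $\mm$ on the line $\Z_\rho$ we have $\bc(Z(\mm^\flat))=\N Z(\mm)$.

\subsection{Tate cohomology}
Let $G$ be a product of groups $G_m$, or a $\sigma$-stable compact open subgroup of one, and let $H=G^\sigma$. On a representation $V$ of $G\rtimes\langle\sigma\rangle$ put $x=\sigma-1$, so that $T^0V=\ker x/\im x^{l-1}$. Both $T^0V$ and $T^1V=\ker x^{l-1}/\im x$ have filtrations with graded pieces
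\[ \Phi_jV=(\ker x\cap\im x^{j-1})/(\ker x\cap\im x^j),\qquad 1\le j\le l-1. \]
The space $\Phi_jV$ counts the Jordan blocks of size $j$. We say that $V$ is \emph{pure of type} $j\in\{1,l-1\}$ if all its Jordan blocks have size $j$ or $l$.

To remove the Frobenius twist, define $\T V$ by $(\T V)^{(l)}=T^0V$. For a $\sigma$-invariant element $f$ of the Hecke algebra of $G$, put $\Br(f)=(f|_H)^{1/l}$. Haar measures are normalized so that a $\sigma$-stable open pro-$p$ subgroup $K$ and $K^\sigma$ have volume $1$.

Parts (a)--(c) of the next lemma are due to \cite{TV,DN3,DN4}, and (f) is Alperin's description \cite{Al} of the Glauberman correspondence.

\begin{lem}\label{tate}
\begin{enumerate}
\item[(a)] $\T$ is exact in the middle, kills a direct sum whose summands are permuted freely by $\sigma$, and preserves finite length. Hence $[\T V]\le\sum[\T\Pi]$, the sum running over the $\sigma$-stable composition factors $\Pi$ of $V$.
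\item[(b)] $\Br$ is a surjective ring homomorphism onto the Hecke algebra of $H$. The operator induced by $f$ on $\T V$ is $\Br(f)$.
\item[(c)] $\T$ commutes with induction from, and the Jacquet functor of, a $\sigma$-stable standard parabolic subgroup. Induction preserves purity and type.
\item[(d)] For $V$ of finite length, let $c(V)$ be the class with $c(V)^{(l)}=\sum_jj[\Phi_jV]$ in the Grothendieck group of $H$ modulo $l$. Then $\tr(f\mid V)=\tr(\Br(f)\mid c(V))^l$. The map $c$ is additive in exact sequences and multiplicative for exterior tensor products.
\item[(e)] Every constituent of $\T(V_1\otimes V_2)$ is the exterior product of a constituent of $\T V_1$ and one of $\T V_2$. If $V_1,V_2$ are pure, then so is $V_1\otimes V_2$, and $\T(V_1\otimes V_2)\cong\T V_1\otimes\T V_2$.
\item[(f)] A $\sigma$-stable irreducible representation $\xi$ of a pro-$p$ group $Q$ is pure, and $\T\xi$ is an irreducible representation of $Q^\sigma$.
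\end{enumerate}
\end{lem}

\begin{proof}
In (a), finite length is the main theorem of \cite{DN4}; the rest is formal.

For (b), write the action of $f$ as a sum over $G/K$. Free $\sigma$-orbits contribute norms, and $(G/K)^\sigma=H/K^\sigma$. The same argument applies to convolution and to each $\Phi_j$. Surjectivity is \cite[Proposition 3.3]{TV}.

In (c), the statement on induction is the same proposition, whose proof applies to each $\Phi_j$. The Jacquet functor is a filtered colimit of averages over $\sigma$-stable pro-$p$ subgroups of the unipotent radical, to which the argument for (b) applies. The modulus characters match after the Frobenius twist.

For (d), the space $V^K$ has an $f$-stable filtration in which $\Phi_j(V^K)=(\Phi_jV)^{K^\sigma}$ occurs $j$ times, and the part coming from free blocks occurs a multiple of $l$ times. This gives the trace formula. The rest follows from (b) and the linear independence of the traces of irreducible representations.

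For (e), filtering $V_2$ by the $\ker x^j$ shows that the irreducible subquotients of $\T(V_1\otimes V_2)$ under the first group occur in $\T V_1$; the same holds for the second group. In the stable category of $k[\sigma]$-modules, the Jordan blocks of sizes $1$ and $l-1$ form a group under $\otimes$ and have endomorphism ring $k$. A pure module is naturally the tensor product of such a block with its $T^0$. This gives the second assertion.

For (f), we may assume $Q$ finite. Then $\End(\xi)$ is a direct factor of $k[Q]$. So the stable endomorphism ring $T^0\End(\xi)$ of the $k[\sigma]$-module $\xi$ is a direct factor of the semisimple algebra $k[Q^\sigma]$. Semisimplicity forces $\xi$ to be pure, and then $T^0\End(\xi)=\End(T^0\xi)$. Finally $T^0\xi\neq0$ because $l\nmid\dim\xi$.
\end{proof}

\section{Characters and blocks}
In this section $d$ is arbitrary. Let $g$ be regular and compact modulo the centre, and let $\pi$ have finite length. Let $\chi_\pi(g)$ be the trace of $g$ on $\pi^K$, for a small open pro-$p$ subgroup $K$ normalized by $g$. By (R1) and (R5), the Grothendieck group is spanned by reductions of $l$-adic representations. So $\chi_\pi(g)$ is independent of small $K$, and for a reduction it is the reduction of the Harish-Chandra character. Let $H_m^{\rm e}$ be the set of $h\in H_m$ such that $h^l$ is regular elliptic.

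\begin{lem}\label{indep}
On $H_m^{\rm e}$ the characters of the super-Speh representations are linearly independent. The character of a non-supercuspidal irreducible representation is there a combination of characters of representations $Z([\alpha;r])$ with $r>1$.
\end{lem}
\begin{proof}
By (R5), the first characters are, up to sign, those of the distinct irreducible representations of the unit group of a division algebra of degree $md$. These are locally constant and linearly independent, and the set matching $H_m^{\rm e}$ is dense. The second assertion follows from (R1), since properly induced characters vanish on regular elliptic elements.
\end{proof}

\begin{prop}\label{link}
Let $\alpha=\alpha(\varphi)$ be a supercuspidal representation of $H_m$. There is a $\sigma$-stable irreducible representation $\Pi_\alpha$ of $G_m$ such that $\alpha$ occurs in $c(\Pi_\alpha)$, and hence in $\T\Pi_\alpha$. The supercuspidal support of $\Pi_\alpha$ consists of unramified twists of the $\rho(\psi)$, for $\psi\subset\varphi|_{W_F}$. If $s(\rho(\psi))=s(\alpha)$, then $\Pi_\alpha$ is the product of the $\rho(\psi)$.
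\end{prop}
\begin{proof}
Choose the lift $\tilde\varphi$ to be induced from $W_F$ if $\varphi$ is. Then $\tilde\varphi|_{W_F}$ is a sum of lifts $\tilde\psi$ of the $\psi$. Put $s=s(\alpha)$ and $\delta=\St_s(\tilde\varphi)$. The base change of $\delta$ is $\delta_F=\prod\St_s(\tilde\psi)$, by \cite[Lemma VII.2.6]{HT}.

Each factor of $\delta_F$ has degree divisible by the index of $D\otimes F$, so it has a Jacquet--Langlands transfer. Let $\tilde\Pi$ be the product of these transfers, a representation of $G_m$. Its character agrees up to sign with that of $\delta_F$ at all matching regular elements \cite{DKV,Ba}. In particular its class is $\sigma$-invariant. Its reduction has the stated supercuspidal support. If $s(\rho(\psi))=s$, the reduction is the irreducible product of the $\rho(\psi)$.

Let $h\in H_m^{\rm e}$, and let $h^*\in\GL_{md}(E)$ have the same characteristic polynomial. Shintani's identity \cite[Chapter 1, Theorem 6.2]{AC} gives $\chi_{\delta_F}(h^*\sigma)=\chi_\delta(h^{*l})$, for a suitable action of $\sigma$ of order $l$. Both sides are traces on finite-dimensional spaces of fixed vectors, on which $h^*$ has integral eigenvalues and commutes with $\sigma$. So, modulo the maximal ideal of $\overline\Z_l$,
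\[ \pm\chi_{\tilde\Pi}(h)=\chi_{\delta_F}(h^*)\equiv\chi_{\delta_F}(h^*\sigma)=\chi_\delta(h^{*l})\equiv\chi_\delta(h^*)^l\equiv\pm\chi_\alpha(h)^l. \]

The composition factors of $r_l(\tilde\Pi)$ which are not $\sigma$-stable come in orbits of $l$ with equal characters at $h$, so they contribute nothing. Lemma \ref{tate}(d) now gives $\sum\chi_{c(\Pi)}=\pm\chi_\alpha$ on $H^{\rm e}_m$, summed over the $\sigma$-stable factors $\Pi$. By Lemma \ref{indep}, $\alpha$ occurs in one of the $c(\Pi)$.
\end{proof}

\begin{prop}\label{blocks}
Let $\Pi$ be $\sigma$-stable and irreducible. If $\T\Pi$ has a constituent $\tau$ with supercuspidal support $\alpha_1+\dots+\alpha_t$, then $\Pi$ lies in the block of $\Pi_{\alpha_1}\times\dots\times\Pi_{\alpha_t}$.
\end{prop}
\begin{proof}
Let $z$ be the idempotent of the Bernstein centre attached to the block of $\Pi$, and let $e_K$ denote the average over $K$. By Lemma \ref{tate}(b), the $\Br(z e_K)$ are central idempotents in the Hecke algebras of $(H_m,K^\sigma)$, compatible as $K$ shrinks. They define an idempotent $\Br(z)$ in the Bernstein centre of $H_m$, which acts on each $\T V$ as $z$ does.

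This idempotent is $1$ on $\tau$, hence on the block of $\tau$ by (R3). By Lemma \ref{tate}(c),(d), $\T(\prod\Pi_{\alpha_i})$ contains the constituents of $\prod\alpha_i$, which lie in that block. So $z$ does not kill $\prod\Pi_{\alpha_i}$.
\end{proof}

\section{The supercuspidal case}
We use the following facts about types, for an inner form $G$ over $F$; see \cite[\S\S2, 3, 5]{MS2} and \cite{Do}.

\medskip\noindent\textbf{(K1)} A maximal simple character $\theta$ is defined on an open pro-$p$ subgroup $H^1$. Two of them with the same endo-class are conjugate in $G$. The normalizer of $\theta$ has a unique maximal compact subgroup $J$, with pro-$p$ radical $J^1$ and quotient $\mathcal G=J/J^1$ a finite general linear group. There is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$. Its $\beta$-extensions $\kappa$ to $J$ form a finite set, depending only on $\theta$, of cardinality prime to $l$. The functor $\K(V)=\Hom_{J^1}(\kappa,V)$ to representations of $\mathcal G$ is exact, and the $\theta$-isotypic subspace of $V$ is $\kappa\otimes\K(V)$.

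A supercuspidal $\rho$ contains one conjugacy class of maximal simple characters, and is the direct sum of their isotypic subspaces. For such a $\theta$, $\K(\rho)$ is the sum of the members of a Galois orbit of supercuspidal representations of $\mathcal G$. The size of the orbit divides the index of the division algebra. The inertial classes of supercuspidal representations containing $\theta$ correspond bijectively to such orbits.

\medskip
Call an idempotent of a Hecke algebra \emph{compact} if it is supported on a compact subgroup. A compact idempotent has the same rank on all unramified twists of a representation.

\begin{proof}[Proof of Theorem \ref{sc}]
Write $\rho=\rho(\psi)$. Then $\psi$ is $\sigma$-stable, so it extends to a unique $\varphi$. Let $a=\dim\psi$ and $d'=d/(d,l)$. Since $md=\mathrm{lcm}(a,d')$ is divisible by $d$, it equals $\mathrm{lcm}(a,d)$. So $\alpha=\alpha(\varphi)$ is a representation of $H_m$, and $s(\alpha)=s(\rho)$.

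By Proposition \ref{link}, $\alpha$ occurs in $\T\rho$. By Proposition \ref{blocks}, every constituent of $\T\rho$ is an unramified twist of $\alpha$. It therefore suffices to find a compact idempotent of rank one on $\T\rho$.

Since $\T\rho\neq0$, (K1) and Lemma \ref{tate}(a) give a $\sigma$-stable $\theta$ and a $\sigma$-stable summand $\lambda=\kappa\otimes\bar\rho$ of its isotypic subspace with $\T\lambda\ne0$. Let $\Gamma=J/\ker\theta$, and let $b$ be the block idempotent of $k[\Gamma]$ containing $\lambda$. This block is Morita equivalent to that of $\bar\rho$, which has a cyclic defect group and only one simple module \cite{FS}. Hence $b\rho=\lambda$, and $b$ is a nilpotent block.

The block $B=k[\Gamma\rtimes\langle\sigma\rangle]b$ is then nilpotent too \cite{Ca}. By Puig's theorem \cite{Pu}, a source algebra $iBi$ is isomorphic, as an interior algebra for a defect group $P$, to $\End(W)\otimes k[P]$, where $W=i\lambda$.

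Let $j$ be a primitive idempotent of $B^\sigma$ with $\Br(j)\ne0$. Every local pointed group lies in a defect pointed group, so after conjugation we may assume $\sigma\in P$ and $j\in iBi$. The map $iBi\to\End(W)$ has the $P$-equivariant section $w\mapsto w\otimes1$, so it is surjective on $\sigma$-invariants. Thus the image of $j$ is zero or primitive in $\End_{k[\sigma]}(W)$. In other words $j\lambda$ is zero or a single Jordan block, and $\Br(j)$ has rank at most one on $\T\lambda$.

Up to conjugacy, the $\Br(j)$ are all the primitive idempotents of $\Br(b)k[\Gamma^\sigma\times\langle\sigma\rangle]$. So the nonzero $\Gamma^\sigma$-module $\T\lambda=\Br(b)\T\rho$ is multiplicity free. A suitable primitive idempotent of $\Br(b)k[\Gamma^\sigma]$ therefore has rank one on $\T\rho$.
\end{proof}

\section{Cuspidal constituents}
In this section and the next we assume $l\nmid d$. Two more facts about types are needed.

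\medskip\noindent\textbf{(K2)} \cite[\S\S2, 5]{MS2}, \cite[\S\S5.3, 8]{MS1}. Let $\theta_0$ be a maximal simple character of endo-class $\Theta$, in the smallest group $G_a$ which has one. Its groups are $1+\mathfrak h^1\subset1+\mathfrak j^1\subset\mathfrak j^\times$, where $\mathfrak j$ is a local ring with radical $\mathfrak j^1$ and finite residue field $\mathfrak k$. Its transfer $\theta$ to $G_{au}$ is maximal, with groups $1+M_u(\mathfrak h^1)\subset1+M_u(\mathfrak j^1)\subset\GL_u(\mathfrak j)$. The character $\theta$ is $\theta_0^{\otimes u}$ on the block diagonal subgroup and is trivial on the upper and lower unipotent parts.

For compatible choices of $\kappa$, the functor $\K$ turns $\times$ into Harish-Chandra induction. It kills irreducible representations whose support involves another endo-class.

Let $\rho_1,\dots,\rho_t$ be inertially distinct supercuspidal representations of endo-class $\Theta$. Let $\mathcal S$ be the set of generic irreducible representations of $\mathcal G$ with supercuspidal support $\sum_i r\bar\rho_i$, for some choice of $\bar\rho_i\subset\K(\rho_i)$. For $S\in\mathcal S$ and $\Pi$ irreducible in the block of $(\rho_1\times\dots\times\rho_t)^{\times r}$, the multiplicity $[\K(\Pi):S]$ is $1$ if $\Pi$ is nondegenerate and $0$ otherwise.

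\medskip\noindent\textbf{(K3)} \cite{Sk}. Let $M$ be a Levi subgroup, and let $\theta_M$ be a product of maximal simple characters of its factors, with pairwise distinct endo-classes. Take a direct sum of rational translates of the lattice functions attached to these characters, and let $Q$ be the pro-$p$ radical of its stabilizer. Then $\theta_M$ extends to a semisimple character of an open subgroup of $Q$. For each parabolic subgroup with Levi factor $M$, this subgroup has an Iwahori decomposition and the character is trivial on its unipotent parts. The intertwining of the character is contained in $QMQ$. (These are the realization of endo-parameters, the transfer, and the intertwining formula of \cite{Sk}, combined with the conjugacy statement in (K1).)

\begin{prop}\label{idem}
Let $\rho$ be supercuspidal and let $\Omega$ be the block of $(\N\rho)^{\times r}$. There are a $\sigma$-stable open pro-$p$ subgroup $Q$ and a $\sigma$-invariant compact idempotent $\e$, commuting with $Q$, with the following property. For irreducible $\Pi$ in $\Omega$, the space $\e\Pi$ is an irreducible representation of $Q$ if $\Pi$ is nondegenerate, and is zero otherwise.
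\end{prop}

\begin{proof}
Let $S$ be a generic irreducible representation of a finite general linear group $\mathcal G$. The Hecke algebra of a generic character of the upper unipotent subgroup is a commutative subalgebra of $k[\mathcal G]$. It has a unique primitive idempotent $\varepsilon_S$ not killing $S$, and $\dim\varepsilon_SX=[X:S]$ for every $X$. Let $\Theta$ be the endo-class of $\rho$.

\medskip\noindent\emph{First case: $\Theta$ is $\sigma$-stable.}
We first find a $\sigma$-stable $\theta_0$. For any $\theta_0$ as in (K2), the group $\mathcal G=\mathfrak k^\times$ has order prime to $p$, and $\dim\eta$ is a power of $p$. So $\eta$ has a unique extension whose determinant has $p$-power order. By (K1) this extension singles out an inertial class of supercuspidal representations of $G_a$, depending only on $\Theta$. This class is $\sigma$-stable, hence so is each of its members $\rho_0$, by Section 2.2. Since $\T\rho_0\neq0$ by Proposition \ref{link}, (K1) shows that some conjugate of $\theta_0$ is $\sigma$-stable. We take it as $\theta_0$.

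By (K2), the transfer $\theta$ is $\sigma$-stable, and $\sigma$ acts on $\mathcal G=\GL_u(\mathfrak k)$ entrywise through a field automorphism. So $\sigma$ fixes a generic character of the upper unipotent subgroup. By (K1) it also fixes some $\kappa$.

Form $\mathcal S$ from the distinct conjugates of $\rho$. Its members are exactly the generic constituents of multiplicity one in $\K((\N\rho)^{\times r})$, because the other multiplicities are products of multinomial coefficients exceeding $1$. So $\sigma$ permutes $\mathcal S$. The cardinality of $\mathcal S$ divides a power of $d$, so $\sigma$ fixes some $S$, and hence $\varepsilon_S$.

The $\eta$-isotypic factor of the Hecke algebra of $J$ is $\End(\kappa)\otimes k[\mathcal G]$. Take $Q=J^1$ and $\e=1\otimes\varepsilon_S$. Then $\e\Pi=\eta\otimes\varepsilon_S\K(\Pi)$, and (K2) concludes.

\medskip\noindent\emph{Second case: $\Theta$ is not $\sigma$-stable.}
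Using a normal basis, write $(D\otimes F)^m=\bigoplus_{i=0}^{l-1}\sigma^iV_0$, and let $M$ be the corresponding Levi subgroup. On $\mathrm{Aut}(V_0)$ choose $\theta,\eta,\kappa$ of endo-class $\Theta$, and choose $S$ as in (K2) for the block of $\rho^{\times r}$. Taking the products of their $l$ conjugates gives $\sigma$-stable data $\theta_M,J^1_M,J_M,\eta_M,\kappa_M,\varepsilon_M$ on $M$.

For $y\in\mathbb Q^l$, translate the $l$ conjugate lattice functions by the coordinates of $y$, and let $Q_y$ and $\theta_y$ be given by (K3). The group $Q_0$ is $\sigma$-stable, and $Q_M=Q_y\cap M$ is independent of $y$. Only elements of $J_M^1$ intertwine $\eta_M$ within $Q_M$. So $\xi=\Ind_{J^1_M}^{Q_M}\eta_M$ is irreducible, and it extends to $\xi'=\Ind_{J_M}^{J_MQ_M}\kappa_M$.

We now use the parahoric induction of Crisp, Meir and Onn \cite{CMO}. Let $MU$ and $M\bar U$ be opposite parabolic subgroups, so that $Q_y=U_yQ_M\bar U_y$ with $U_y=Q_y\cap U$ and $\bar U_y=Q_y\cap\bar U$. By Mackey's formula,
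\[ \dim\Hom_{Q_y}\bigl(\Ind_{Q_MU_y}^{Q_y}\xi,\ \Ind_{Q_M\bar U_y}^{Q_y}\xi\bigr)=1. \]
So exactly one irreducible representation $\xi_y$ of $Q_y$ contains $\xi$ both in its $U_y$-invariants and in its $\bar U_y$-invariants, and it contains it once in each.

Write $e_\bullet$ for the idempotent attached to a group or a representation. The distribution
\[ e_{U_y}e_{\theta_y}e_{\bar U_y}e_\xi=e_{U_y}e_{\theta_M}e_\xi e_{\bar U_y} \]
is nonzero, and it kills every irreducible representation of $Q_y$ other than $\xi_y$. Hence $\xi_y$ contains $\theta_y$, and averaging identifies the two copies of $\xi$. There is thus a unique extension $\kappa_y$ of $\xi_y$ to $J_MQ_y$ in which both copies afford $\xi'$; it is the $\xi_y$-isotypic part of the representation induced from $\xi'$.

The characterization of $\kappa_y$ is symmetric in $U$ and $\bar U$, and it is transitive with respect to intermediate Levi subgroups. Any two parabolic subgroups with Levi factor $M$ are joined by a chain of adjacent ones. Adjacent ones lie in a common parabolic subgroup and are opposite in its Levi factor. So $\kappa_y$ does not depend on $U$. In particular $\kappa_0$ is $\sigma$-stable.

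An irreducible $\Pi$ in $\Omega$ is induced from $\pi=\pi_0\otimes\dots\otimes\pi_{l-1}$ on $MU$, with $\pi_i$ irreducible in the block of $(\rho^{\sigma^i})^{\times r}$. We claim that restriction to $\xi\subset\xi_0^{U_0}$ gives an isomorphism of $J_M/J_M^1$-modules
\begin{equation}\label{jac}
\Hom_{Q_0}(\kappa_0,\Pi)\longrightarrow\Hom_{Q_M}(\xi',\Pi_U)=\K(\pi_0)\otimes\dots\otimes\K(\pi_{l-1}).
\end{equation}
The equality holds because the other terms of the geometric lemma involve the wrong endo-classes. Since $\Pi$ contains $\Ind_{Q_MU_0}^{Q_0}\pi$, the source has at least the dimension of the target. It remains to prove injectivity.

Move $y$ from $0$ along a rational ray on which $U_y$ increases and exhausts $U$. The group $Q_y$ changes only at a discrete set of points $y$. For nearby points $y^-<y<y^+$ we have $Q_{y^-}=Q_y\bar U_{y^-}$ and $Q_{y^+}=Q_yU_{y^+}$. The intertwining of $\xi_y$ lies in $Q_yMQ_y$, which meets $Q_{y^\pm}$ in $Q_y$. So $\Ind_{Q_y}^{Q_{y^\pm}}\xi_y$ is irreducible. It contains $\xi$ in both spaces of invariants, so it is $\xi_{y^\pm}$.

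By Frobenius reciprocity, an embedding $f:\xi_0\to\Pi$ therefore yields embeddings $f_y:\xi_y\to\Pi$ all along the ray. Passing from $y^-$ to $y$ does not change the image of $\xi\subset\xi_y^{U_y}$, and passing from $y$ to $y^+$ applies $e_{U_{y^+}}$ to it. Hence $e_{U_y}f(\xi)\neq0$ for all $y$. So $f(\xi)$ has nonzero image in $\Pi_U$, which proves the claim.

Now take $Q=Q_0$ and $\e=1\otimes\varepsilon_M\in\End(\kappa_0)\otimes k[J_M/J^1_M]$. By (\ref{jac}) and (K2), $\e\Pi\cong\xi_0$ if all the $\pi_i$ are nondegenerate, and $\e\Pi=0$ otherwise.
\end{proof}

\begin{prop}\label{cusp}
If $\gamma$ is cuspidal, then $\N\gamma$ is pure and $\T\N\gamma\cong\gamma^\flat$. If $\Pi$ is $\sigma$-stable, irreducible and not of the form $\N\gamma$ with $\gamma$ cuspidal, then $\T\Pi$ has no cuspidal constituent.
\end{prop}

\begin{proof}
Let $\gamma=\St([\rho;r])$ be cuspidal, and take $\Omega,Q,\e$ from Proposition \ref{idem}. No proper Jacquet module of $\N\gamma$ has a $\sigma$-stable composition factor, because the distinct conjugates of $\gamma$ are then distributed among different factors of the Levi subgroup. So all constituents of $\T\N\gamma$ are cuspidal. By Proposition \ref{blocks} and (R2), they are unramified twists of $\gamma^\flat$.

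By Lemma \ref{tate}(f), $\Br(\e)\T\N\gamma=\T(\e\N\gamma)$ is an irreducible representation of $Q^\sigma$. Since $\Br(\e)$ is compact, it follows that $\T\N\gamma$ is irreducible and that $\Br(\e)$ kills no twist of $\gamma^\flat$. Only one $\Phi_j\N\gamma$ is then nonzero, and $j\in\{1,l-1\}$ because the summand $\e\N\gamma$ is pure and not free. So $\N\gamma$ is pure. For $r=1$, Proposition \ref{link} gives $\T\N\rho\cong\rho^\flat$.

Now let $\Pi$ be $\sigma$-stable and irreducible, and suppose that $\T\Pi$ has a cuspidal constituent. By (\ref{inv}) and (R2) we may write it as $\gamma^\flat$, with $\gamma$ as above. By Proposition \ref{blocks}, $\Pi$ lies in $\Omega$. As $\Br(\e)\gamma^\flat\ne0$, we have $\e\Pi\neq0$. So $\Pi$ is nondegenerate, and $\gamma^\flat$ is the only constituent of $\T\Pi$ not killed by $\Br(\e)$.

The supercuspidal support of $\Pi$ is $\sigma$-stable. So $\Pi$ is the nondegenerate constituent of some $Y=\N\rho_1\times\dots\times\N\rho_r$, with the $\rho_i$ unramified twists of $\rho$. By Lemma \ref{tate}(c),(e), $\T Y=\rho_1^\flat\times\dots\times\rho_r^\flat$. Since $\e Y$ is irreducible, some constituent of $\T Y$ survives $\Br(\e)$. By Lemma \ref{tate}(a) it comes from $\T\Pi$, so it is $\gamma^\flat$.

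Hence $\sum\rho_i$ is the supercuspidal support of $\gamma$, and $\Pi\cong\N\gamma$. This proves the second assertion. Applying it to $\Pi=\N\gamma$ identifies the twist in the first.
\end{proof}

\section{The general case}
Fix a supercuspidal $\rho$. Let $\mathcal A$ be the class of finite length representations, of the groups $G_j$ and their standard Levi subgroups, with supercuspidal supports in $\Z_\rho$. If $\rho^\sigma\cong\rho$ we speak of the \emph{stable case}; all irreducible members of $\mathcal A$ are then $\sigma$-stable.

In the other case, let $X_0,\dots,X_{l-1}\in\mathcal A$ be representations of $L=\prod G_{j_i}$. Write $\langle X_0,\dots,X_{l-1}\rangle$ for the representation of $L^+=\prod G_{lj_i}$ induced, factor by factor, from $X_0\otimes X_1^\sigma\otimes\dots\otimes X_{l-1}^{\sigma^{l-1}}$. Put $\N X=\langle X,\dots,X\rangle$. In the stable case put $L^+=L$.

By the geometric lemma, $\N r_LX$ is the part of $r_{L^+}\N X$ lying in $\sigma$-stable blocks, and the other standard Jacquet modules of $\N X$ have no such part. So, once $\sigma$ acts on $\N X$, the Jacquet modules of $\T\N X$ are the $\T\N r_LX$.

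Let $I=\gamma_1\times\dots\times\gamma_u$ with the $\gamma_i\in\mathcal A$ cuspidal. The geometric lemma filters $r_LI$ with graded pieces $I_w$ which are, on each factor of $L$, products of cuspidal representations. In the stable case $\sigma$ acts on $I$ through its actions on the $\gamma_i$. In the other case we need the following lemma.

\begin{lem}\label{cyc}
Suppose $\rho^\sigma\not\cong\rho$. There is an action of $\sigma$ on $\N I$ such that:
\begin{enumerate}
\item[(1)] $\N I\cong\N\gamma_1\times\dots\times\N\gamma_u$ equivariantly;
\item[(2)] $\sigma\langle X_0,\dots,X_{l-1}\rangle=\langle X_{l-1},X_0,\dots,X_{l-2}\rangle$ for all subrepresentations $X_i\subset I$;
\item[(3)] the same formula holds in $\N r_LI$ when the $X_i$ are steps of the filtration of $r_LI$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X,X'$ lie in blocks whose supports have no inertial class in common. Then $X'\otimes X$ is the only term of the geometric lemma for $X\times X'$ in its block, so it is naturally a direct summand of the Jacquet module. Frobenius reciprocity gives a natural \emph{exchange} map $X\times X'\to X'\times X$. It is bijective for irreducible $X,X'$, being a nonzero map between irreducible representations. Hence it is bijective in finite length.

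Moving the last factor to the front gives an isomorphism $S:(\N I)^\sigma\to\N I$, which satisfies (2) by naturality. On the irreducible $\N\gamma_i$, the same construction gives a scalar multiple of the action of $\sigma$. So on $Y=\prod\N\gamma_i$ we get an isomorphism $S':Y^\sigma\to Y$ proportional to that action. A sequence of exchanges gives an isomorphism $\iota:Y\to\N I$.

Twist the $\gamma_i$ by independent unramified characters, parametrized by $z\in(k^\times)^u$. By naturality all these constructions make sense over $A=k[z_1^{\pm1},\dots,z_u^{\pm1}]$ and commute with specialization. For $z$ in a Zariski dense set, $Y_z$ is irreducible, so $\iota S'$ and $S\iota^\sigma$ are proportional. Proportionality is a closed condition, so they are proportional at $z=1$. Transporting the action of $\sigma$ by $\iota$ gives (1) and (2).

For $z$ in a Zariski dense set, $\N r_LI_z$ is multiplicity free. Its subrepresentations are then determined by their composition factors, so (3) holds for these $z$. The graded pieces of the filtration are free over $A$, so (3) holds over $A$, and thus at $z=1$.
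\end{proof}

By (2), $\sigma$ acts on $\N X$ for every subquotient $X$ of $I$. A filtration of $X$ gives a filtration of $\N X$ by total degree. Apart from the terms $\N(\mathrm{gr}_iX)$, the summands of its graded pieces are permuted freely by $\sigma$. Hence $X\mapsto\T\N X$ is exact in the middle on subquotients of $I$. In the stable case this is Lemma \ref{tate}(a), for $\sigma$-stable subquotients.

In both cases, Lemma \ref{tate}(c),(e) and Proposition \ref{cusp} show that $\N I$ is pure and that
\[ \T\N I\cong I^\flat:=\gamma_1^\flat\times\dots\times\gamma_u^\flat. \]

\begin{prop}\label{exact}
Let $\pi\in\mathcal A$ be irreducible. For every $L$ and every cuspidal representation $\gamma$ of $L$,
\begin{equation}\label{mult}
[\T\N r_L\pi:\gamma^\flat]=[r_L\pi:\gamma].
\end{equation}
If $\pi$ is a subrepresentation (resp. quotient) of $I$, then $\T\N\pi$ is a subrepresentation (resp. quotient) of $I^\flat$. Moreover $\N\pi$ is pure.
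\end{prop}
\begin{proof}
Let $\pi'$ be an irreducible representation of $L$. By Proposition \ref{cusp} and Lemma \ref{tate}(e), $[\T\N\pi':\gamma^\flat]$ is $1$ if $\pi'\cong\gamma$ and $0$ otherwise. In the stable case, Lemma \ref{tate}(a) now gives $\le$ in (\ref{mult}).

In the other case, realize $\pi$ as a subquotient of some $I$. Then $r_L\pi$ inherits a filtration whose graded pieces $X_w$ are subquotients of the $I_w$. By Lemma \ref{cyc}(3), $[\T\N r_L\pi]\le\sum_w[\T\N X_w]$. By (R2), $[X_w:\gamma]\le1$. So $[\N X_w:\N\gamma]=[X_w:\gamma]^l=[X_w:\gamma]$, and we again get $\le$.

Summing over the composition factors $\pi$ of $I$ gives
\[ [\T\N r_LI:\gamma^\flat]\le\sum_\pi[\T\N r_L\pi:\gamma^\flat]\le[r_LI:\gamma]. \]
The left-hand term is the multiplicity of $\gamma^\flat$ in a Jacquet module of $I^\flat$. By the shuffle formula of (R2) it equals the right-hand term. So all these inequalities are equalities, which proves (\ref{mult}).

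Every irreducible representation has a cuspidal constituent in some Jacquet module. The equalities therefore also give $[I^\flat]=\sum_\pi[\T\N\pi]$.

Suppose that $\pi$ embeds in $I$. In the stable case we may choose the embedding equivariant, because $\sigma$ acts unipotently on $\Hom(\pi,I)$. The sequence $\T\N\pi\to I^\flat\to\T\N(I/\pi)$ is exact in the middle, and comparing lengths shows that its first map is injective. Quotients are treated in the same way.

Finally, type $1$ means $\ker x\cap\im x=\im x^{l-1}$, and this passes to a submodule whose $T^0$ injects. Type $l-1$ means $\ker x\subset\im x^{l-2}$, and this passes to a quotient onto whose $T^0$ we have a surjection. The type of $\N I$ does not depend on the order of the $\gamma_i$. So $\N\pi$ is pure, by (R1).
\end{proof}

\begin{prop}\label{irred}
For every multisegment $\mm$ on $\Z_\rho$ we have $\T\N Z(\mm)\cong Z(\mm^\flat)$.
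\end{prop}
\begin{proof}
Write $t(\pi)=\T\N\pi$. We first show that $t$ is a bijection $\Irr(\cc)\to\Irr(\cc^\flat)$ for each $\cc=\gamma_1+\dots+\gamma_u$.

A constituent $\pi$ of $I$ has $\mu_\cc(\pi)>0$ if and only if $\pi\in\Irr(\cc)$. Indeed, by the geometric lemma its cuspidal support arises from $\cc$ by merging terms, and if $\mu_\cc(\pi)>0$ the converse holds as well. The same applies to $I^\flat$. So (\ref{mult}) gives, for every constituent $\pi$ of $I$,
\[ \mu_\cc(\pi)=\sum_{\tau\in\Irr(\cc^\flat)}[t(\pi):\tau]\,\mu_{\cc^\flat}(\tau). \]
Each $\tau\in\Irr(\cc^\flat)$ occurs in $I^\flat$, hence in some $t(\pi)$, and then $\pi\in\Irr(\cc)$.

By (R4) and (\ref{inv}), the sets $\Irr(\cc)$ and $\Irr(\cc^\flat)$ have the same cardinality, and $\sum_\pi\mu_\cc(\pi)=\sum_\tau\mu_{\cc^\flat}(\tau)$. Hence each $\tau$ occurs exactly once in $\bigoplus_{\pi\in\Irr(\cc)}t(\pi)$. Each $t(\pi)$ contains at least one $\tau$, so it contains exactly one.

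By (R1) and Proposition \ref{exact}, every irreducible subrepresentation and every irreducible quotient of $t(\pi)$ has cuspidal support $\cc^\flat$, and so is $\tau$. Since $\tau$ has multiplicity one, $t(\pi)\cong\tau$. This proves bijectivity, and $t$ is compatible with supercuspidal supports.

Next we show that $t(\St(\fs))=\St(\fs^\flat)$. Let $t(\pi)=\St(\fs^\flat)$. The line $\Z_\rho$ is finite, so by (R2) there are $\rho_1,\dots,\rho_v\in\Z_\rho$ such that $\St(\fs+\sum\rho_i)$ is cuspidal. Then
\[ \T(\N\pi\times\N\rho_1\times\dots\times\N\rho_v)=t(\pi)\times\rho_1^\flat\times\dots\times\rho_v^\flat \]
has a cuspidal constituent. By Proposition \ref{cusp}, the product on the left has a nondegenerate constituent. So $\pi$ is nondegenerate, that is, $\pi=\St(\fs)$.

By purity and Lemma \ref{tate}(e), the same holds on Levi subgroups: for irreducible $\pi'$ and nondegenerate $\gamma$, the multiplicity $[\T\N\pi':\gamma^\flat]$ is $1$ if $\pi'\cong\gamma$ and $0$ otherwise. The proof of (\ref{mult}) used no other property of $\gamma$, apart from (R2). So (\ref{mult}) holds for all nondegenerate $\gamma$. This says that $\gen(t(\pi))=\gen(\pi)^\flat$, and (R2) gives $t(Z(\mm))=Z(\mm^\flat)$.
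\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Bijectivity of $\bc$ was noted after Definition \ref{defbc}. Write $\pi=\prod Z(\mm_i^\flat)$, with the $\mm_i^\flat$ on distinct lines. Then $\bc(\pi)=\prod\N Z(\mm_i)$, and the factors are pure by Proposition \ref{exact}. By Lemma \ref{tate}(c),(e) and Proposition \ref{irred}, $\bc(\pi)$ is pure and $\T\bc(\pi)\cong\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ladic}]
We first show that $r_l(\tilde\rho)=\bc(r_l(\tilde\pi))$, where $\bc$ is extended linearly.

The representations $\tilde\pi$ and $\tilde\rho$ correspond to Speh representations $Z([\tilde\pi_0;s])$ and $Z([\tilde\rho_0;s])$ of the split groups, where $\tilde\rho_0$ is the base change of $\tilde\pi_0$ and both are cuspidal. By \cite{V2}, their reductions are cuspidal, and the parameter of $r_l(\tilde\pi_0)$ has the form $\bigoplus_{i<w}\varphi\nu^i$. The constituents of its restriction to $W_F$ are unramified twists of each other, so $\varphi|_{W_F}$ is irreducible. By \cite[Th\'eor\`emes 9.36 and 9.39]{MS1}, the two Speh representations reduce to $Z(\mm)$ and $Z(\bc\,\mm)$, where $\mm=\sum_{i<w}[\alpha_0\nu^i;s]$ and $\alpha_0$ has parameter $\varphi$.

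By \cite[Th\'eor\`eme 1.16]{MS3}, the Langlands--Jacquet morphism reduces modulo $l$. This gives a ring homomorphism $\mathrm{LJ}$ from the Grothendieck ring of the split groups to that of their inner forms. It sends a super-Speh representation to its partner under (R5), up to a sign depending only on the lengths of the two segments, or to $0$ if its degree is not divisible by $d$.

On the lines in question $\bc$ is a ring homomorphism, because it preserves $\gen$. It commutes with $\mathrm{LJ}$ on super-Speh representations, hence everywhere by (R1). Since $r_l(\tilde\pi)=\pm\mathrm{LJ}\,Z(\mm)$ and $r_l(\tilde\rho)=\pm\mathrm{LJ}\,Z(\bc\,\mm)$, the claim follows.

By \cite[\S3]{MS2}, $r_l(\tilde\rho)=\sum_{i<a}\gamma\nu^i$ with $\gamma$ cuspidal and $a\mid d$. Moreover $a$ is either $1$ or a power of $l$ times the number of distinct twists $\gamma\nu^i$. As $l\nmid d$, the terms are distinct. By Theorem \ref{main}, their groups $T^0$ are distinct irreducible representations, and $[T^1]=[T^0]$. So all connecting maps attached to a composition series of $\Lambda\otimes k$ vanish, and $[\T(\Lambda\otimes k)]=r_l(\tilde\pi)$.
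\end{proof}

\section{The case where $l$ divides $d$}
\begin{prop}\label{counter}
Suppose $l\mid d$.
\begin{enumerate}
\item[(1)] For every $m$ there is a $\sigma$-stable irreducible representation $\Pi$ of $G_m$ with $T^0\Pi=0$.
\item[(2)] Suppose $d=l\ge5$ and $q_E^{1/2}\equiv1\bmod l$. The trivial representation $Z([1;1])$ of $D^\times$ has as base change the trivial representation $Z([1;l])$ of $\GL_l(F)$. Thus $\pi=Z([1;1]+[1;1])$ on $\GL_2(D)$ corresponds to $\Pi=Z([1;l]+[1;l])$ on $\GL_{2l}(F)$. But $\T\Pi$ contains both $\pi$ and the trivial representation.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\Pi$ be an irreducible representation induced from an unramified character of a minimal parabolic subgroup $P$ of $G_m$. The character extends to the normalizer of $P$ in $G_m\rtimes\langle\sigma\rangle$. So $\Pi$ is the space of sections of a $\sigma$-equivariant sheaf on $P\backslash G_m$. No conjugate of $P$ is defined over $E$, so $\sigma$ has no fixed point on this space. Then $T^0\Pi=0$ by \cite[Proposition 3.3]{TV}.

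(2) Let $M_j$ be the space of smooth functions on the Grassmannian of $j$-planes in $F^{2l}$, for $j\le l$. Its composition factors have the form $Z([1;2l-i]+[1;i])$ with $i\leq j$, and $\Pi$ is the only factor of $M_l$ not occurring in $M_{l-1}$. Since $l>2$, these multisegments are aperiodic, so all these factors have Iwahori-fixed vectors \cite[\S9]{MS1}.

Taking Iwahori invariants is exact on subquotients of unramified principal series. The Iwahori--Hecke algebra is $k[\Z^{2l}\rtimes S_{2l}]$, and $M_j$ gives the permutation module of $S_{2l}$ on $j$-subsets, with $\Z^{2l}$ acting trivially. By \cite[Theorem 24.15]{Ja}, the Specht module for $(l,l)$ has the two composition factors $D^{(l,l)}$ and $D^{(2l-1,1)}$. The permutation module on points has the factors $D^{(2l-1,1)},1,1$. Therefore
\[ [\Pi]=[M_l]-[M_{l-1}]-[M_1]+2[M_0]. \]

The automorphism $\sigma$ acts on each Grassmannian. Its fixed locus is empty for $0<j<l$, and is $\mathbb P^1(D)$ for $j=l$. Hence, by Lemma \ref{tate}(d),
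\[ c(\Pi)=[C^\infty(\mathbb P^1(D))]+2[1]=[\pi]+3[1]. \]
Both coefficients are nonzero modulo $l$.
\end{proof}

\end{document}
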